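\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\numberwithin{equation}{section}

\title{Hitting Arithmetic Progressions\\ via Almost Commuting Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Denote by $f(N,k)$ the least number of points needed to meet all $k$-term arithmetic progressions in $\{0,\ldots,N-1\}$. We give a short elementary proof of Korsky's theorem that
\[
 f(n^2,n)\ge n+n^{1-o(1)}.
\]
The original proof relies on the prime number theorem and Linnik's theorem; ours needs only Markov's inequality and the divisor bound. We also shorten and sharpen Korsky's construction for primes, showing for every fixed $C$ and all large primes $p$ that
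\[
 f(p^2,p)\le 2p-C\sqrt{\frac p{\log p}}.
\]
\end{abstract}

\section{Introduction}

Let $[N]_0=\{0,\ldots,N-1\}$. Call $A\subset[N]_0$ a \emph{hitting set} if no $k$-term arithmetic progression in $[N]_0$ with positive difference avoids $A$, and let $f(N,k)$ be the size of a smallest hitting set. Taking complements gives $f(N,k)=N-r_k(N)$, where $r_k$ is the extremal function of Szemer\'edi's theorem.

Brown and Freedman~\cite{BrownFreedman} began the study of $f(N,k)$ for $k$ a power of $N$. We consider $N=n^2$ and $k=n$, where cutting $[n^2]_0$ into $n$ intervals shows that $f(n^2,n)\ge n$. Truss~\cite{Truss} raised this to $n+\frac12\sqrt n-2$ and showed that $2n+o(n)$ points suffice. For odd primes, the bound $f(p^2,p)\le2p-2$ of Brown and Freedman was improved by Xu~\cite{Xu}. Recently Korsky~\cite{Korsky} proved that
\[
 f(n^2,n)\ge n+n^{1-o(1)}
 \qquad\text{and}\qquad
 f(p^2,p)\le2p-(\sqrt2-o(1))\sqrt{\frac p{\log p}}.
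\]

We give simpler proofs of both results, in the following forms.

\begin{theorem}[Korsky's lower bound]\label{thm:lower}
Let $\varepsilon>0$. For all sufficiently large integers $n$,
\[
 f(n^2,n)\ge n+n^{1-\varepsilon}.
\]
\end{theorem}

\begin{theorem}[Upper bound for primes]\label{thm:upper}
Let $C>0$. For all sufficiently large primes $p$,
\[
 f(p^2,p)\le2p-C\sqrt{\frac p{\log p}}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:lower} in~\cite{Korsky}, the only earlier one we know, has two parts. The first shows that a small hitting set consists mostly of stretches of arithmetic progressions. It uses Newton interpolation, the prime number theorem, Linnik's theorem, and a criterion for permutation polynomials. The second merges these stretches in repeated rounds of matching, deleting, and joining. Our proof needs neither part.

Instead, let $T_d$ move each point of the hitting set to the next one in its residue class modulo $d$. If the set has little more than $n$ points, Markov's inequality shows that $T_{rd}$ and $T_d^r$ agree at most points when $r$ is small. A short induction then shows that $T_1$ almost commutes with $T_m$ whenever $m$ is a product of boundedly many small factors. Wherever they commute, the gaps following $a$ and $T_ma$ are congruent modulo $m$, and for large $m$ they must be equal. So one gap length $e$ occurs very often, and too few points remain to meet every residue class modulo $e$. This last obstruction is Korsky's capacity bound.

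For Theorem~\ref{thm:upper} we keep the design of~\cite{Korsky}: most multiples of $p$, most of an interval of length $p$, and some random points. We position the interval using Erd\H os's multiplication table argument~\cite{Erdos}. This frees so many points for random use that a plain union bound replaces the analysis and repair of long gaps, and it allows any constant in place of $\sqrt2$.

The acknowledgements of~\cite{Korsky} report, without proofs, that more technical arguments give an excess of order $n(\log\log n/\log n)^2$ in the lower bound and a larger saving along a special sequence of primes. We do not prove those claims, or the conjecture in~\cite{Korsky} that $f(n^2,n)=(2-o(1))n$.

The maps $T_d$ are studied in Section~\ref{sec:commute}, and Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Intervals are intervals of integers, and $\log$ is the natural logarithm.

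\section{Successor Maps Almost Commute}\label{sec:commute}

Fix a hitting set $A\subset[n^2]_0$ for $n$-term progressions, of size $n+s$ with $s\ge0$. Probabilities and expectations refer to a uniformly random $a\in A$.

Let $1\le d\le n$. Each residue class modulo $d$ has at least $n$ elements in $[n^2]_0$, so it meets $A$. Call the largest point of $A$ in each class \emph{$d$-last}; there are exactly $d$ such points. The \emph{successor map} $T_d$ sends each point of $A$ to the next point of $A$ in its class, and sends the $d$-last point back to the first. Thus $T_d$ is a permutation of $A$, and $T_da\equiv a\pmod d$. Define the \emph{shortfall} by
\[
 h_d(a)=
 \begin{cases}
 n&\text{if $a$ is $d$-last},\\
 n-(T_da-a)/d&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{lem:shortfall}
For $1\le d\le n$, we have $h_d\ge0$ and $\E h_d\le s+2d$.
\end{lemma}

\begin{proof}
No $n$ consecutive elements of a residue class in $[n^2]_0$ avoid $A$. Hence $T_da-a\le dn$, so $h_d\ge0$. The sum of $n-h_d(a)$ over the points of $A$ in one class counts the elements of that class from its first point of $A$ up to, but excluding, its last. This omits at most $n$ elements at each end. Adding over the $d$ classes gives
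\[
 n(n+s)-\sum_{a\in A}h_d(a)\ge n^2-2dn.
\]
Therefore $\sum_a h_d(a)\le n(s+2d)\le|A|(s+2d)$.
\end{proof}

\begin{lemma}\label{lem:power}
If $r,d\ge1$ and $rd\le n$, then
\[
 \Pr(T_{rd}a\ne T_d^ra)\le\frac{3r(s+2rd)}n.
\]
\end{lemma}

\begin{proof}
Put
\[
 X(a)=rh_{rd}(a)+\sum_{i=0}^rh_d(T_d^ia).
\]
Each $T_d^ia$ is uniform on $A$, so $\E X\le3r(s+2rd)$ by Lemma~\ref{lem:shortfall}. By Markov's inequality, it suffices to show that $T_{rd}a=T_d^ra$ whenever $X(a)<n$.

In that case none of the shortfalls in $X(a)$ equals $n$. So $a<T_da<\cdots<T_d^{r+1}a$ are consecutive points of $A$ in one class modulo $d$, and $T_{rd}a$ is a point of $A$ in the same class. The inequalities $rh_{rd}(a)<n$ and $\sum_ih_d(T_d^ia)<n$ give the two strict inequalities in
\[
 T_d^{r-1}a\le a+(r-1)dn<T_{rd}a\le a+rdn<T_d^{r+1}a.
\]
The only possibility is $T_{rd}a=T_d^ra$.
\end{proof}

For the rest of this section and the next, fix an integer $K\ge3$, let $n$ be large in terms of $K$, and assume that
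\begin{equation}\label{eq:assume}
 s\le Q^{K-2},\qquad\text{where }Q=\lfloor n^{1/(K+4)}\rfloor.
\end{equation}
For permutations $U,V$ of $A$, write $U\approx V$ if $\Pr(Ua\ne Va)=O_K(1/Q)$. Let $T_0$ be the identity. Since $3Q^3\cdot3Q^K/n\le9/Q$, Lemma~\ref{lem:power} gives
\begin{equation}\label{eq:power}
 T_{rd}\approx T_d^r\qquad(0\le r\le Q^3,\quad 1\le d\le Q^K,\quad rd\le Q^K).
\end{equation}

Say that $U$ and $V$ \emph{almost commute} if $UV\approx VU$. The distance $\Pr(Ua\ne Va)$ satisfies the triangle inequality, and is unchanged when $U$ and $V$ are composed with the same permutation on either side. We may therefore treat $\approx$ as equality in any group calculation whose length is bounded in terms of $K$. In particular, a permutation that almost commutes with $U$ and $V$ also almost commutes with $UV$, with $U^{-1}$, and with any $U'\approx U$.

\begin{lemma}[Almost commutation]\label{lem:commute}
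Let $0\le j\le K$ and $1\le d\le Q^{K-j}$. If $m$ is a product of $j$ integers from $[0,Q]$, then $T_d$ and $T_{dm}$ almost commute.
\end{lemma}

\begin{proof}
We induct on $j$. If $j\le3$ or $m=0$, then $T_{dm}\approx T_d^m$ by~\eqref{eq:power}, and we are done. Otherwise write $m=\ell x$, where $x\le Q^3$ is the product of three of the factors and $\ell$ is the product of the other $j-3$. There are integers $y,z,w\in[0,Q]$ with
\[
 x=Q(Q-1)y+Qz+w.
\]
Indeed, taking $y\le Q$ as large as possible leaves a remainder in $[0,Q^2]$, which we divide by $Q$. Comparing each map with a power of $T_{d\ell}$ by~\eqref{eq:power}, we obtain
\[
 T_{dm}\approx UVW,\qquad\text{where}\quad
 U=T_{d\ell Q(Q-1)y},\quad V=T_{d\ell Qz},\quad W=T_{d\ell w}.
\]

Each of $\ell Qz$, $\ell w\cdot1$, $\ell(Q-1)y$, and $\ell Qy$ is a product of $j-1$ integers from $[0,Q]$, and $dQ\le Q^{K-j+1}$. By induction, $V$ and $W$ almost commute with $T_d$, while $U$ almost commutes with both $T_{dQ}$ and $T_{d(Q-1)}$. But~\eqref{eq:power} gives
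\[
 T_d\approx T_{dQ}T_{d(Q-1)}^{-1},
\]
so $U$ also almost commutes with $T_d$. Hence so does $T_{dm}$. The induction has at most $K$ levels, each of bounded length, so the implied constants depend only on $K$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now show that many gaps of $A$ have the same length. We use the elementary divisor bound: for every $\eta>0$, a positive integer $x$ has $O_\eta(x^\eta)$ divisors~\cite[Theorem~315]{HardyWright}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $K\ge3$ with $6/(K+4)<\varepsilon$. Then $Q^{K-2}\ge n^{1-\varepsilon}$ for large $n$, so it is enough to derive a contradiction from~\eqref{eq:assume}. Put $L=Q^{K-1}$.

\emph{Two equal gaps.} Let $q_1,\ldots,q_K\in(Q/2,Q]$ and $m=q_1\cdots q_K$, so that $L<m\le Q^K$ for large $n$. Put $b=T_ma$, which is uniform on $A$. With probability $1-O_K(1/Q)$,
\begin{equation}\label{eq:good}
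 T_1b=T_mT_1a,\qquad h_1(a)<L,\qquad h_1(b)<L,\qquad b>a.
\end{equation}
The first condition comes from Lemma~\ref{lem:commute} with $d=1$ and $j=K$. The next two each fail with probability at most $(s+2)/L$, by Lemma~\ref{lem:shortfall} and Markov's inequality. The fourth fails only at the $m$ points that are $m$-last.

When~\eqref{eq:good} holds, the gaps $T_1a-a$ and $T_1b-b$ both lie in $(n-L,n]$. As $T_m$ preserves residues modulo $m$,
\[
 T_1b-b=T_m(T_1a)-T_ma\equiv T_1a-a\pmod m.
\]
Since $m>L$, the two gaps are equal.

\emph{Too many equal gaps.} There are at least $(Q/2)^K$ tuples $(q_1,\ldots,q_K)$. By averaging, we can fix $a\in A$ that satisfies~\eqref{eq:good} for at least half of them. Let $e=T_1a-a$, so $n-L<e\le n$. Each of these tuples gives a point $b\in A$ with $b+e\in A$. Every $q_i$ divides $b-a$, and $0<b-a<n^2$, so by the divisor bound a given $b$ arises from at most $Q^{o(1)}$ tuples. We have thus found at least $Q^{K-o(1)}$ points of $A$ that are not $e$-last. Exactly $e$ points are $e$-last, so
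\[
 Q^{K-o(1)}\le|A|-e<s+L\le2Q^{K-1}.
\]
This is false for large $n$.
\end{proof}

\section{The Upper Bound for Primes}\label{sec:upper}

Let $\Omega(x)$ be the number of prime factors of $x$, with multiplicity. We use the Hardy--Ramanujan theorem: for fixed $\eta>0$, all but $o(X)$ integers $x\in[1,X]$ satisfy $|\Omega(x)-\log\log X|\le\eta\log\log X$; see~\cite[\S22.11]{HardyWright}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Keep $C$ fixed, and set
\[
 h=\left\lceil C\sqrt{p/\log p}\right\rceil+3,\qquad H=\lceil6h\log p\rceil.
\]
Then $hH=O(p)$, and $h<H<p/2$ for large $p$.

\emph{Safe points.} The products $ku$ with $1\le k\le2h$ and $1\le u\le H$ take only $o(p)$ values. Indeed, by the Hardy--Ramanujan theorem, all but $o(p)$ of the pairs have $\Omega(ku)=\Omega(k)+\Omega(u)\ge\frac32\log\log p$, whereas only $o(p)$ integers up to $2hH$ have so many prime factors.

Call an integer $x$ \emph{safe} if $p\nmid x+ku$ for all these pairs. The unsafe integers occupy $o(p)$ residue classes modulo $p$. By averaging, there is $t\in[(h-2)p,(h-1)p)$ such that the set $S$ of safe integers in $[t,t+H)$ has size at least $H/2$. Let $I=[t,t+p)\subset[0,hp)$.

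\emph{The construction.} For each $x\in S$, independently choose $x'$ uniformly from the $h$ integers of $[0,hp)$ congruent to $x$ modulo $p$. A $p$-term progression of difference less than $p$ has exactly one term in each class modulo $p$. If it lies in $[0,hp)$, it therefore avoids all the $x'$ with probability
\[
 (1-1/h)^{|S|}\le\exp(-H/(2h))\le p^{-3}.
\]
There are fewer than $p^3$ such progressions, so we can fix the points $x'$ to meet them all. Define
\[
 A=\{0\}\cup\{zp:h-2\le z<p\}\cup(I\setminus S)\cup\{x':x\in S\}.
\]
Then $|A|\le2p-h+3\le2p-C\sqrt{p/\log p}$.

\emph{No progression is missed.} Suppose a $p$-term progression $P\subset[p^2]_0$ of difference $d$ avoids $A$. If $d>p$, then $d=p+1$ and $0\in P$. If $d=p$, then $P$ is a whole class modulo $p$, and $A$ meets every class. So $d=p-u$ with $u\ge1$. Now $P$ contains a multiple $zp$ of $p$, and $zp\notin A$ forces $zp<t$. By the choice of the $x'$, it also has a term that is at least $hp$, and hence lies beyond $I$.

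Let $x$ be the largest term of $P$ below $t+p$. Then $x+d\ge t+p$, so $x\ge t+u$. Thus $x\in I\setminus A\subset S$, which gives $u<H$ and $d>p/2$. Writing $x=zp+kd$, we have $1\le k<hp/d<2h$. But $x+ku=(z+k)p$, so $x$ is not safe, a contradiction.
\end{proof}

\section*{Acknowledgements}

Theorem~\ref{thm:lower} is due to Korsky. Besides the capacity bound and the design of the construction, we owe to~\cite{Korsky} the observation behind Lemma~\ref{lem:power}, which is a version for permutations of the residue condition in~\cite[Lemma~2.1]{Korsky}.

The idea of using two consecutive multipliers to propagate commutation, as in Lemma~\ref{lem:commute}, comes from group theory. It was suggested by Baumslag's finitely presented metabelian group~\cite{Baumslag} and by the work of Cornulier and Tessera~\cite{CornulierTessera} on Dehn functions of related groups. No result of those papers is used. The count of products in Section~\ref{sec:upper} is Erd\H os's argument~\cite{Erdos}.

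\begin{thebibliography}{9}

\bibitem{Baumslag}
G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem{BrownFreedman}
T.~C. Brown and A.~R. Freedman, \emph{Small sets which meet all the $k(n)$-term arithmetic progressions in the interval $[1,n]$}, J. Combin. Theory Ser. A \textbf{51} (1989), 244--249.

\bibitem{CornulierTessera}
Y.~Cornulier and R.~Tessera, \emph{Metabelian groups with quadratic Dehn function and Baumslag--Solitar groups}, arXiv:1003.0148 (2010).

\bibitem{Erdos}
P.~Erd\H os, \emph{Some remarks on number theory}, Riveon Lematematika \textbf{9} (1955), 45--48.

\bibitem{HardyWright}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{Korsky}
S.~Korsky, \emph{Hitting arithmetic progressions at the square-root scale}, arXiv:2606.01780, version dated October 3, 2026.

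\bibitem{Truss}
J.~K. Truss, \emph{Small sets which meet all the $n$-term arithmetic progressions in the interval $[1,n^2]$}, Bull. London Math. Soc. \textbf{23} (1991), 123--127.

\bibitem{Xu}
X.~Xu, \emph{A generalization of sets without long arithmetic progressions based on Szekeres algorithm}, J. Number Theory \textbf{133} (2013).

\end{thebibliography}

\end{document}
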